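\documentclass[aps,prd,reprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\der}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Mc}{M_\mathrm{c}}
\newcommand{\Vc}{V_\mathrm{c}}

\begin{document}

\title{Critical mass of a mobile impurity at arbitrary Luttinger parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the cusp in the dispersion of a heavy impurity in a one-dimensional quantum liquid, treating the quantum fluctuations of the mobile Josephson junction model without approximation. It is proved that the critical mass is infinite for Luttinger parameter $K\le1$ and finite for every $K>1$, however opaque the impurity. The critical mass scales with the dynamic critical velocity as $\Vc^{-K/(K-1)}$, in place of the semiclassical $\Vc^{-1}$. We derive upper and lower bounds of this form, with prefactors that depend only on $K$ and merge as $K\to\infty$. Above the transition the thermodynamic critical velocity lies between $\pi n/\sqrt{K}M$ and $\pi n/M$, where $n$ is the density and $M$ the impurity mass.
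\end{abstract}
\maketitle

A particle moving through a one-dimensional quantum liquid of density $n$ can hand a momentum $2\pi n$ to the liquid without spending energy (we set $\hbar=1$). Its dispersion $E(P)$ is therefore periodic. Cold atom experiments have made the consequences accessible: impurities have been seen to perform Bloch oscillations without a lattice \cite{Meinert} and to flow without dissipation \cite{Horvath}. Both effects depend on the shape of $E(P)$.

Schecter, Kamenev, Gangardt and Lamacraft \cite{SKGL} predicted that this shape changes at a quantum phase transition. Above a critical mass $\Mc$ the dispersion has a cusp at $P=\pi n$, where the phase drop $\Phi$ across the impurity jumps by $\Delta\Phi$. Modeling the impurity as a Josephson junction with dynamic critical velocity $\Vc$, they estimated $\Mc=\pi n/\Vc$. They also argued that the cusp survives tunneling only if $\alpha=2K(\Delta\Phi/2\pi)^2-1\ge1$, where $K$ is the Luttinger parameter. Their estimate of $\Mc$ is semiclassical, as are the value $n/\Vc$ in the review \cite{Review} and the recent results for attractive impurities \cite{MP}.

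Scaling arguments based on the Kondo problem indicate that the transition requires $K>1$. They were given in Ref.~\cite{Lamacraft}, which leaves the critical coupling open, and earlier for the equivalent problem of a quantum dot or a dissipative SQUID \cite{KKQ}. Rigorous work has concentrated on the Ising chain with inverse-square interaction and on the spin-boson model \cite{FS,SD,ACCN,IN,DGT}, where even the universal jump is now established \cite{Bhattacharya}. It also covers double wells with sufficiently strong long-range interaction \cite{OS}. These results do not decide the impurity problem. When the Josephson energy is small compared with the phonon bandwidth, the phase drop wanders over many wells and no two-state description is available. The barrier that protects the cusp has to emerge at low energies, in a regime with no small parameter.

In this Letter we prove that the transition exists for every $K>1$ and every Josephson coupling, and for no $K\le1$. We also locate it, see Eq.~(\ref{eq:main}). At any fixed $K>1$ the semiclassical estimate is too small by a factor that diverges as the impurity becomes opaque.

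\emph{Mobile junction and its critical mass}. We use the Josephson model of Ref.~\cite{SKGL}. The number of depleted particles is frozen and, as in the tunneling calculation there, the impurity velocity is neglected in comparison with the speed of sound. Integrating out the phonons leaves the imaginary-time action
\begin{multline}
\label{eq:action}
S=\int_0^\beta\! dt\,\Big[\frac{(P-n\Phi)^2}{2M}-n\Vc\cos\Phi\\
+\frac{K}{4\pi}\Big(\Phi\,|\der|\,\Phi+\frac{\dot\Phi^2}{\Lambda}\Big)\Big].
\end{multline}
Here $|\der|$ multiplies each Fourier component by $|\omega|$, and the last term cuts off the fluctuations at the phonon bandwidth $\Lambda$. The dispersion is $E(P)=-\lim_{\beta\to\infty}\beta^{-1}\ln Z$, normalized to vanish at $\Vc=0$. We denote its slope just below $P=\pi n$ by $\mathcal V$, so that a cusp means $\mathcal V>0$. Its maximal slope $\mathcal V_\mathrm{c}$ is the thermodynamic critical velocity. We prove three statements.

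(i) There is a single threshold $\Mc$, with $\mathcal V=0$ for $M<\Mc$ and $\mathcal V>0$ for $M>\Mc$. For any $\Vc,\Lambda>0$, it is finite if and only if $K>1$.

(ii) For $K>1$ and all $0<n\Vc\le\Lambda$,
\begin{equation}
\label{eq:main}
a_K\le\frac{\Mc}{M_*}\le A_K,\qquad
M_*=\frac{n}{\Vc}\left(\frac{\Lambda}{n\Vc}\right)^{\frac1{K-1}}.
\end{equation}
The constants $0<a_K\le A_K<\infty$ depend only on $K$, and both tend to $1$ as $K\to\infty$.

(iii) Whenever there is a cusp,
\begin{equation}
\label{eq:velocity}
\frac{\pi n}{\sqrt K\,M}\le\mathcal V\le\mathcal V_\mathrm{c}\le\frac{\pi n}{M+n/\Vc}.
\end{equation}
For every $K>1$ one has $M\mathcal V\to\pi n$ as $M\to\infty$.

The scale $M_*$ is a natural one. The energy $E_*=n^2/M_*$ is the crossover scale of a static weak link \cite{KF}. It is also where the perturbative bandwidth $\propto\Vc M^{-1/K}$ of Ref.~\cite{Lamacraft} reaches the recoil energy $n^2/M$, so that perturbation theory fails. Equation~(\ref{eq:main}) shows that a transition does occur within a bounded factor of this scale. In a weakly interacting liquid it gives $\Mc=M_*[1+o(1)]$, uniformly in the opacity of the impurity.

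\emph{Size of the cusp}. It is convenient to write
\begin{equation*}
\theta=\frac Pn,\quad r=\frac{n^2}M,\quad z=n\Vc,\quad \eta=\frac K{2\pi},\quad g=\frac1K,
\end{equation*}
and $\phi=\Phi-\pi$. Then $E_*^{1-g}=z\Lambda^{-g}$. The energy is even and $2\pi$-periodic in $\theta$, with $\der_\theta E=r(\theta-\av\Phi)$. If $u$ is the limit of $\av\phi$ as $\theta\downarrow\pi$, then $\Delta\Phi=2u$ and $\mathcal V=nu/M$.

The Ohmic term of Eq.~(\ref{eq:action}) is the periodized form of
\begin{equation}
\label{eq:ohmic}
\frac{\eta}{4\pi}\iint dt\,dt'\,\frac{[\Phi(t)-\Phi(t')]^2}{(t-t')^2}.
\end{equation}
At $\theta=\pi+h/r$ the action thus describes a ferromagnet with the even on-site potential $r\phi^2/2+z\cos\phi$ in a field $h$. For $h\ge0$ the Griffiths inequality \cite{Ginibre} says that $\phi(t)$ and $\phi^2(t')$ are positively correlated. Hence $u$ cannot decrease with $M$, and the threshold is unique.

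Next, let $S'$ and $S''$ be the derivatives of the action under a uniform shift of $\Phi$. Integration by parts shows that the covariance of $S'$ with $\int\Phi$ is $\beta$, and that $\av{S'^2}=\av{S''}\le\beta(r+z)$. The Schwarz inequality then gives
\begin{equation*}
\der_\theta^2E=r-\frac{r^2}{\beta}\,\mathrm{Var}\!\int\!\Phi\le\frac{rz}{r+z}.
\end{equation*}
At finite $\beta$ the slope vanishes at multiples of $\pi$, so integration yields the upper bound in Eq.~(\ref{eq:velocity}).

The lower bound is the condition $\alpha\ge1$. It follows from the energy-entropy balance of Thouless \cite{Thouless}. Reversing $\phi$ during a time $L$ costs an action $(2Ku^2/\pi^2)\ln L$ and can be done in $\sim L^2$ ways. In the Supplemental Material we make this rigorous by recovering the two reversal times from the reversed path. The two ends of Eq.~(\ref{eq:velocity}) are compatible only if $(\sqrt K-1)M\Vc\ge n$. This excludes a cusp at any mass when $K\le1$.

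\emph{Light and heavy impurities}. We now outline the proof of Eq.~(\ref{eq:main}), which is given in full in the Supplemental Material. For light impurities we expand in $\Vc$. When $K\le2$ the vacuum energy has ultraviolet divergences, but they do not depend on $P$. The series for $E(P)-E(0)$ converges for small $M/M_*$ at every $K>1$, uniformly in $\Lambda$. The dispersion is then analytic, which gives the lower bound.

Heavy impurities require three steps. First, holding the smoothed phase drop away from a multiple of $2\pi$ costs a definite energy. A correlation inequality extends this fact from weak to strong coupling. Second, on time scales long compared with $1/E_*$ the phase drop is constant with a probability bounded away from zero. We obtain this from the Ward identities for reparametrizations of time. The step is related to the localization transition of a resistively shunted junction \cite{Schmid}, but we do not assume that transition. These two facts imply that for $M\gg M_*$ the phase is very likely to stay in one well during a recoil time $1/r$. Third, a renormalization argument based on reflection positivity shows that phase slips become rarer on every longer time scale. The phase then chooses a sign of $\phi$ permanently, and the dispersion has a cusp.

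In conclusion, we have established the critical mass transition of the mobile junction in the whole range $K>1$ and found how quantum fluctuations displace it. The effect is largest near the Tonks-Girardeau limit $K=1$. Already at $K=2$ the critical mass grows as $\Vc^{-2}$. Our statements concern the effective model (\ref{eq:action}), whose transition lies far below its cutoff when $n\Vc\ll\Lambda$. The constant $A_K$ comes from a compactness argument and is not explicit. We have not proved that $\alpha\ge1$ is saturated at $\Mc$.

\section{Supplemental Material}

\emph{Conventions and inequalities} -- We write $(f,f')=\int ff'$ and $\Phi(f)=(f,\Phi)$, and call $f$ neutral if $\int f=0$. The path integral with an insertion $F$ is $Z_\theta[F]$, and $\av\cdot_\theta$ is the normalized average. Positive constants $c,c'$ may change from line to line, and $c_K$ may depend on $K$. None depends on $z,r,\Lambda$ or $\beta$. Our measure is a Gaussian measure on continuous paths times a bounded factor. Inequalities for finite systems carry over to it on discretizing time.

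Call a function \emph{positive} if it is a mixture of functions $\cos\Phi(f)$ with nonnegative weights. An example is $e^{-\mathcal Q}$ for a nonnegative quadratic form $\mathcal Q$. For a centered Gaussian of covariance $G$, perturbed by $\exp\int z(t)\cos\Phi$ with $z(t)\ge0$, we use two known facts.

(A) Positive functions are positively correlated \cite{Ginibre,FP}. Their averages therefore increase with $z(t)$ and with the quadratic part of the action.

(B) If the cosines or the centers of the quadratic terms are displaced arbitrarily, $|\av{e^{i\Phi(f)}}|$ does not exceed the undisplaced $\av{\cos\Phi(f)}$ \cite{MMP,FP}. The ratio of the displaced to the undisplaced partition function is therefore at most one. It decreases when $z(t)$ is raised or when a further quadratic term, displaced or not, is added.

Completing the square, (B) gives
\begin{equation}
\label{eq:laplace}
\av{e^{\Phi(f)}}_0\le e^{(f,Gf)/2}.
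\end{equation}
Averaging such a bound over a Gaussian $f$ bounds $\av{e^{\mathcal Q}}$ by its Gaussian value.

We also use reflection positivity. Divide the circle into $N$ equal blocks, with $N$ a power of two. For an event $\mathcal A$ in one block, let $\zeta(\mathcal A)^N$ be the probability that it occurs, successively reflected, in all blocks. The chessboard estimate \cite{FILS} bounds the probability of events $\mathcal A_j$ in distinct blocks by $\prod_j\zeta(\mathcal A_j)$. It implies that the norm $\zeta$ is subadditive under unions. If a Lipschitz function $h$ is constant on each block that carries an event, then at any $\theta$
\begin{equation}
\label{eq:chess}
\Big\langle e^{\eta(h,|\der|\Phi)}\prod_j1_{\mathcal A_j}\Big\rangle\le e^{\eta(h,|\der|h)/2}\prod_j\zeta(\mathcal A_j).
\end{equation}
To see this, regularize the kernel in Eq.~(\ref{eq:ohmic}) as $(|t-t'|+\epsilon)^{-2}$, a mixture of decaying exponentials, and replace $\Phi$ by $\Phi-h$ in that term only. The chessboard theorem bounds the resulting path integral by the geometric mean of those in which the data of one block are reflected everywhere. For a block with an event, $h$ is constant and drops out. For the other blocks, the same argument on finer and finer grids removes $h$; this is Gaussian domination \cite{FILS}. Finally let $\epsilon\to0$. Since we may shift only a part of the Ohmic term, Eq.~(\ref{eq:chess}) also holds with any smaller $\eta$.

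Lastly, let $\Xi_I[h]$ be the Gaussian average of $\exp[z\int_I\cos(\Phi+h)]$. Gaussian interpolation shows that changing the covariance by $\delta G$ changes $\ln\Xi_I$ by at most
\begin{equation*}
\tfrac12z^2\iint_{I^2}|\delta G|+\tfrac12z\int_I|\delta G(t,t)|.
\end{equation*}
For $G(t)=O(t^{-2})$, periodizing $G$ or decoupling two adjacent intervals thus costs $O(\ln\beta)$ at fixed parameters. It follows that $E$ exists and may be computed on the line.

\emph{Entropy of phase slips} -- Suppose $u>0$. Take $\beta\to\infty$ and then $\theta\downarrow\pi$ along a subsequence. Because the cosine has bounded derivatives, all moments of $\phi$ stay bounded, and the limit is a stationary Gibbs measure with $\av\phi=u$. The chessboard estimate gives $\av{\exp(h\int_0^L\phi)}\le e^{L[hu+o(h)]}$ for $h\downarrow0$. The time average of $\phi$ is thus at most $u$ almost surely. As its mean is $u$, it equals $u$ almost surely.

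For integers $a\in[-2L,-L]$ and $b\in[L,2L]$, define $T_{ab}\phi=-\phi$ on $[a,b]$. On $[a-1,a]$ let $T_{ab}\phi=\phi-2\phi(a)(t-a+1)$, use the mirror formula on $[b,b+1]$, and leave $\phi$ unchanged elsewhere. This linear involution preserves continuity and has unit Jacobian. It changes the action by
\begin{equation*}
\Delta S=\frac{2\eta}\pi\int_a^b\!dt\!\int_{t'\notin[a-1,b+1]}\!\!\!dt'\,\frac{\phi(t)\phi(t')}{(t-t')^2}+O(1),
\end{equation*}
with an error bounded in mean. Insert $y^{-2}=\int_0^\infty se^{-s|y|}ds$. Each endpoint then contributes $\int ds/s$ times the product of two exponentially weighted averages of $\phi$, one on either side. For $1/L\ll s\ll1$ both tend to $u$ in mean square, while $s>1$ and $s<1/L$ contribute $O(1)$. Hence $\Delta S/\ln L\to2\lambda$ in probability, uniformly in $a$ and $b$, where $\lambda=Ku^2/\pi^2$.

By the ergodic theorem the stationary variables
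\begin{equation*}
X_a=|\phi(a)|+\sup_t\Big[\Big|\int_a^t(\phi-u)\Big|-\frac u2|t-a|\Big]
\end{equation*}
are finite. For a large fixed $R$ and large $L$, the event that $X_a,X_b\le R$ and $\Delta S\le(2\lambda+\epsilon)\ln L$ has probability at least $1/2$. Its image under $T_{ab}$ has probability at least $L^{-2\lambda-\epsilon}/2$.

On that image, the primitive of the path attains its maximum over $t\le0$ within $4R/u$ of $a$. It attains its minimum over $t\ge0$ within $4R/u$ of $b$. A given path therefore belongs to a bounded number of images, and $L^{2-2\lambda-\epsilon}$ must stay bounded. Thus $\lambda\ge1$, which is the lower bound in Eq.~(\ref{eq:velocity}).

\emph{Expansion in the Josephson coupling} -- From now on $K>1$. We use the flow equation of Brydges and Kennedy \cite{BK}. That neutral clusters can be controlled for all $K>1$ was shown in finite volume in Ref.~\cite{LRV}. We need an explicit radius of convergence in infinite volume. Consider a covariance
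\begin{equation}
\label{eq:spectral}
G(t)=2\!\int_0^\infty\!\frac{ds}s\,\sigma(s)e^{-s|t|},\quad G_\omega=\!\int_0^\infty\!\frac{4\sigma(s)\,ds}{\omega^2+s^2},
\end{equation}
with $0\le\sigma\le1$. Define
\begin{equation*}
W(s)=e^{-\int_s^\infty\sigma\,ds'/s'},\qquad\tau(s)=\int_s^\infty\frac{\sigma W\,ds'}{s'^2},
\end{equation*}
and put $\tilde z=zW(0)$ and $x=32z\tau(0)$.

Retain only the rates above $s$ in Eq.~(\ref{eq:spectral}). As a series in $z$,
\begin{equation*}
\ln\Xi_I[h]=\sum_k\sum_{e_j=\pm1}\int_{I^k}U_k(s;q)\,e^{ih(q)},
\end{equation*}
where $q=\sum_{j=1}^ke_j\delta(t-t_j)$ has total charge $Q$. Let $[q,q']_s=(q,e^{-s|t|}*q')$. Differentiating the Gaussian average in $s$ and integrating back gives $U_1=zW(s)/2$ and
\begin{multline}
\label{eq:flow}
U_k(s;q)=-\int_s^\infty\frac{ds'}{s'}\,\sigma(s')\,e^{-\int_s^{s'}\sigma(y)[q,q]_y\,dy/y}\\
\times\sum_{j=1}^{k-1}[q',q'']_{s'}\,U_j(s';q')\,U_{k-j}(s';q'').
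\end{multline}
Here $q'$ consists of the first $j$ charges and $q''$ of the rest.

Cut the line at the points of a Poisson process of rate $s$, and let $\|q\|_s$ be the mean sum of the absolute charges of the segments. This norm increases with $s$, from $|Q|$ to at most $k$. The mean sum of the \emph{squared} charges is $[q,q]_s$. Since the charges are integers, $[q,q]_s\ge\|q\|_s$.

Let $\chi_s(t)=e^{-st}1_{t>0}$. Then $(\chi_s*q)(t)$ is the mean charge of a segment ending at $t$, so $\int|\chi_s*q|\le\|q\|_s/s$. As $e^{-s|t|}$ is $2s$ times the convolution of $\chi_s$ with its mirror image,
\begin{equation}
\label{eq:tree}
\int dy\,\big|[q',q''(\cdot-y)]_s\big|\le2\|q'\|_s\|q''\|_s/s.
\end{equation}

We also need, for $s<s'$,
\begin{equation}
\label{eq:decay}
\|q\|_s\,e^{-\int_s^{s'}\sigma[q,q]_y\,dy/y}\le2\,\frac{W(s)}{W(s')}\,\|q\|_{s'}.
\end{equation}
This is immediate if $\|q\|_s\ge1$. Otherwise $q$ is neutral. Let $H$ be its compactly supported primitive, $l$ the length of the set where $H\ne0$, and $y\le s'$ the largest rate with $\|q\|_y\le1$. Any cut in that set makes the sum of absolute charges at least $2$, so $e^{-yl}\ge1/2$. The event of exactly one such cut gives $\|q\|_y\ge2ye^{-yl}\int|H|\ge y\int|H|$. Hence
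\begin{equation*}
\|q\|_s\le2s\!\int\!|H|\le\frac{2s}y\|q\|_y\le2\frac{W(s)}{W(y)}\|q\|_{s'}.
\end{equation*}
The exponential between $y$ and $s'$ supplies the remaining factor $W(y)/W(s')$.

Let $F_k(s)$ be the sum of $|U_k|\,\|q\|_s$ over charges, integrated over relative positions. Equations~(\ref{eq:flow})--(\ref{eq:decay}) give inductively $F_k\le f_kz^kW\tau^{k-1}$, where $f_1=1$ and $f_k=\frac{4k}{k-1}\sum_jf_jf_{k-j}$. Comparison with the Catalan numbers gives $f_k\le32^{k-1}$, so $F_k(0)\le\tilde zx^{k-1}$. Using $1-\cos Qa\le k|Q|(1-\cos a)$, we find for a constant shift $a$ and $x<1$
\begin{equation}
\label{eq:mayer}
\ln\frac{\Xi_I[0]}{\Xi_I[a]}=\tilde z|I|(1-\cos a)(1+\xi),
\end{equation}
with $|\xi|\le(1-x)^{-2}-1$. Both partition functions are entire in $z$, so the series represents their ratio wherever it converges.

The action (\ref{eq:action}) corresponds to
\begin{equation*}
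\sigma(s)=\frac{gs^2}{(\nu-s^2/\Lambda)^2+s^2},\qquad\nu=r/\eta.
\end{equation*}
For $\nu\le\Lambda/4$ we have $W(0)=(\nu/\Lambda)^ge^{O(g)}$ and $\sigma\le g\min(1,s^2/\nu^2)$, whence $\tau(0)\le cW(0)/(1-g)r$. For larger $\nu$ we use $\tau(0)\le G_{\omega=0}/4=1/4r$. In both cases
\begin{equation}
\label{eq:radius}
x\le\frac c{1-g}\,(M/M_*)^{1-g}.
\end{equation}
For $x<1$ the Fourier coefficients of $E(\theta)$ decay geometrically. The dispersion is analytic, and this proves $a_K>0$.

\emph{Cost of a misplaced phase} -- We shall need to weaken the dissipation at low frequencies. Let $\gamma=\frac13\min(g,1-g)$, and take $K'\le K$ with $2(g'-g)\le\gamma$, where $g'=1/K'$ and $\eta'=K'/2\pi$. Define $S_\delta$ by the replacement
\begin{equation}
\label{eq:weak}
\eta|\omega|\to\eta|\omega|-(\eta-\eta')(1-e^{-\delta|\omega|})/\delta.
\end{equation}
For $K'=K$ this is the original action. At $r=0$ the replacement raises $G_\omega$ by at most $2\pi(g'-g)\min(|\omega|^{-1},\delta^{-1}\omega^{-2})$. The covariance is therefore bounded by the one, $G^0_\omega$, with weight
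\begin{equation*}
\sigma_0(s)=\frac g{1+s^2/\Lambda^2}+2(g'-g)1_{s\delta<1}.
\end{equation*}

Let $\Phi_\ell=\rho*\Phi$ be the running average over a centered window of length $\ell\ge\delta$. For a union of intervals $J$ put
\begin{equation*}
\mathcal F_a=\exp\Big[-\frac\mu2\int_J(\Phi_\ell-a)^2\Big],\qquad\mu=\frac K{\kappa\ell}.
\end{equation*}
Let $I$ be $J$ with $\ell/2$ removed from every end. By (B), the ratio $Z_\theta[\mathcal F_a]/Z_0[\mathcal F_0]$ only grows if we set $r=0$, restrict the cosine to $I$ and lower $z$. It then equals $\Xi_I[a]/\Xi_I[0]$ for the Gaussian that includes $\mathcal F_0$. By (B) we may further enlarge the covariance of this Gaussian on $I$.

A test function $q$ supported in $I$ splits as $(q-\rho*\rho*q)+\rho*(\rho*q)$, with $\rho*q$ supported in $J$. The variational formula for the inverse of a sum of quadratic forms then bounds the covariance by $(1-\rho_\omega^2)^2G^0_\omega+\rho_\omega^2/\mu$. The last term and the contribution of the rates $s<\kappa/\ell$ add up to at most $c\kappa g\ell/(1+\omega^2\ell^2)$. A weight $\gamma$ on $1/2<s\ell<1$ contributes at least $2\gamma\ell/(1+\omega^2\ell^2)$. Taking $\kappa$ to be a small numerical multiple of $\gamma K$, we may thus use Eq.~(\ref{eq:mayer}) with
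\begin{equation*}
\sigma=\sigma_01_{s\ell>\kappa}+\gamma1_{1/2<s\ell<1}\le g+2\gamma.
\end{equation*}
For this weight
\begin{equation}
\label{eq:W}
\begin{split}
W(0)&=2^{-\gamma}(1+\ell^2\Lambda^2/\kappa^2)^{-g/2}(\kappa\delta/\ell)^{2(g'-g)},\\
\tau(0)&\le6\ell W(0)/\kappa(K-1).
\end{split}
\end{equation}
If $z\ell W(0)\ge1$, we lower $z$ until $z\ell W(0)$ is a small constant and obtain
\begin{equation}
\label{eq:pin}
\frac{Z_\theta[\mathcal F_a]}{Z_0[\mathcal F_0]}\le e^{-c_K(1-\cos a)|I|/\ell}.
\end{equation}
On the circle there is an additional $O(\ln\beta)$ in the exponent, uniformly in $J$.

\emph{Rigidity of the phase drop} -- Now choose $K'<K$ transcendental. Consider any sequence with
\begin{equation}
\label{eq:sequence}
\Lambda_i\ge1,\qquad z_i\Lambda_i^{-g}\to\infty.
\end{equation}
We show that there are a subsequence and a number $p>0$ with the following property. Let $\mathcal Q$ be a nonnegative quadratic form that vanishes on constants, depends on a bounded time interval, and has finite trace relative to $|\der|$. Then for some arbitrarily small $\delta$, and all large $i$,
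\begin{equation}
\label{eq:rigid}
\liminf_{\beta\to\infty}\av{e^{-\mathcal Q}}_{0,S_\delta}>p.
\end{equation}
The point is that $p$ does not depend on $\mathcal Q$.

By (A) it suffices to treat $r=0$ on the line. The field is then defined modulo $2\pi$, and its law is fixed by $\av{\cos\Phi(f)}$ for $\int f\in\mathbb Z$. We switch on the cosine in growing intervals. The limit exists by (A) and is translation invariant.

Take the parameters $z=2^{j_1}\Lambda_i^g$, $\Lambda=2^{j_2}\Lambda_i$ and $\delta=2^{-j_3}$, with positive integers $j_1,j_2,j_3$. For large $i$ this choice of $z$ and $\Lambda$ only lowers positive averages. Equation~(\ref{eq:laplace}) holds for neutral $f$ with $G=(\eta'|\der|)^{-1}$. It makes the laws tight and their characteristic functionals equicontinuous. Pass to a subsequence of $i$ along which the laws converge for all $j_1,j_2,j_3$. Then let $j_1$, $j_2$ and $j_3$ tend to infinity, in this order. Each limit is monotone by (A). It is enough to show that under the final law $\av\cdot_\infty$ the field is constant with positive probability.

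This law is not invariant under $\Phi\to\Phi+\pi$. Indeed, take $\ell=1$ and $J=[0,2]$. Once $j_1$ is large, Eq.~(\ref{eq:pin}) shows that the average of $\sum_k\mathcal F_{\pi+2\pi k}$ is at most $e^{-2c_K}$ times that of $\sum_k\mathcal F_{2\pi k}$. Both functions are bounded and strictly positive, so the inequality survives the limits.

Map the line to a circle by $t=-\cot(\vartheta/2)$ and write $\Phi=\sum_k\Phi_ke^{ik\vartheta}$. The scale-invariant part of $S_\delta$ is
\begin{equation*}
S_\mathrm{O}=\frac{\eta'}2(\Phi,|\der|\Phi)=\frac{K'}2\sum_k|k||\Phi_k|^2.
\end{equation*}
Let $\psi$ be a smooth diffeomorphism of the circle that is close to the identity and fixes $\vartheta=0$. The quadratic form $B_\psi=S_\mathrm{O}(\Phi\circ\psi)-S_\mathrm{O}(\Phi)$ has a small smooth kernel, proportional to the mixed derivative of the logarithm of the ratio of chord lengths. By Eq.~(\ref{eq:laplace}), $e^{-B_\psi}$ is uniformly integrable.

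After reweighting by $e^{-B_\psi}$, the field $\Phi\circ\psi$ has an action with the same $S_\mathrm{O}$. In the variable $t$, its $z$ and $\Lambda$ are multiplied by $\psi'(t)$, which is uniformly close to one. The remaining term of $S_\delta$ has the form (\ref{eq:ohmic}) with kernel $(\eta-\eta')y^{-2}(1+y^2/\delta^2)^{-1}$, where $y=t-t'$. It acquires a factor $1+O(\epsilon\min(1,y^2))$, and $\delta$ acquires a factor $1+O(\epsilon)$, with $\epsilon$ small. The new kernel thus lies between those for $\delta/2$ and $2\delta$. By (A), the transformed law lies between two laws whose indices $j_1,j_2,j_3$ are shifted by one. These have the same limit, so
\begin{equation}
\label{eq:diffeo}
\av{e^{-B_\psi}O(\Phi\circ\psi)}_\infty=\av{e^{-B_\psi}}_\infty\av O_\infty.
\end{equation}

Differentiate Eq.~(\ref{eq:diffeo}) along the real and imaginary parts of the vector field $-i(e^{-il\vartheta}-1)\der_\vartheta$, $l\ge1$. In terms of $b_k=i\sqrt{K'}k\Phi_k$ the variations are
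\begin{gather*}
\delta b_k=k(b_{k+l}-b_k),\qquad i\,\delta\Phi_0=b_l/\sqrt{K'},\\
\delta S_\mathrm{O}=-T_l,\qquad T_l=\sum_{j=1}^{l-1}b_jb_{l-j}.
\end{gather*}
The averages $\av{T_l}_\infty$ vanish. Up to a factor they are the Taylor coefficients in the disk of $\av{(\der_w\Phi)^2}_\infty$, with $\Phi$ extended harmonically. In the half-plane this function is holomorphic and translation invariant, hence constant. It is also $O((\mathrm{Im}\,w)^{-2})$ by Eq.~(\ref{eq:laplace}), hence zero. For an integer $Q\ne0$ and a monomial $\Pi$ in the $b_k$ we obtain
\begin{multline}
\label{eq:ward}
\Big\langle e^{iQ\Phi_0}\Big[\frac Q{\sqrt{K'}}\,b_l+T_l\\
+\sum_{k\neq0}k(b_{k+l}-b_k)\frac\der{\der b_k}\Big]\Pi\Big\rangle_\infty=0.
\end{multline}

These equations force $\av{e^{iQ\Phi_0}\Pi}_\infty=0$ for every nonconstant $\Pi$. This is an elementary form of the uniqueness of a conformal boundary state in a sector of generic charge \cite{CFT}. Give $b_k$ the weight $|k|$ and use induction on the total weight. At a given weight, fix the factors with negative index. There are finitely many ways to complete them with at least one factor of positive index. Write each completion as $b_l\Pi$ and apply Eq.~(\ref{eq:ward}).

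The terms with $k<0$ and the terms $-kb_k\der/\der b_k$ give zero or nonconstant monomials of lower weight, so they drop out. What remains is a square linear system with matrix $Q/\sqrt{K'}+\mathsf M$, where $\mathsf M$ has integer entries. It is invertible because $K'$ is transcendental. Monomials with only negative indices follow by complex conjugation.

Summing the moments, which Eq.~(\ref{eq:laplace}) permits, we find
\begin{equation*}
\av{e^{iQ\Phi_0+i\Phi(f)}}_\infty=\av{e^{iQ\Phi_0}}_\infty
\end{equation*}
for all neutral $f$. If the right side vanished for every $Q\ne0$, the law would be shift invariant. It is therefore nonzero for some $Q$. Averaging over Gaussian $f$ of growing variance shows that the field is constant with probability at least $|\av{e^{iQ\Phi_0}}_\infty|$. On this event $\mathcal Q=0$, and Eq.~(\ref{eq:rigid}) follows with $p$ equal to half that probability.

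\emph{Finite-size criterion for the cusp} -- Let $\theta=\pi$ and divide time into cells of length $\ell$. Call a pair of adjacent cells a link. It is \emph{good} at level $v$ if both cell averages of $\phi$ are $\ge v$ or both are $\le-v$. Let $\zeta(\ell,v)$ be the chessboard norm of a bad link. For $\pi/\sqrt K<v_*<v_0\le\pi$ we show that there is $\zeta_0(K,v_*,v_0)>0$ such that, for any $\ell$,
\begin{equation}
\label{eq:criterion}
\limsup_{\beta\to\infty}\zeta(\ell,v_0)<\zeta_0\quad\Longrightarrow\quad u\ge v_*.
\end{equation}
The proof uses only Eq.~(\ref{eq:chess}), so the same $\zeta_0$ serves for all larger $K$. We follow the renormalization scheme of Ref.~\cite{DGT}, with chessboard norms in place of percolation probabilities. A different Gaussian bound on interfaces appears in Ref.~\cite{Bhattacharya}. In this part constants may depend on $K$ and $v_*$.

Let $\varrho$ and its primitive be $O((1+|t|)^{-2})$. Suppose $f$ is a sum of $N$ translates or mirror images of $a^{-1}\varrho(t/a)$, with centers at least $ca$ apart. Then
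\begin{equation}
\label{eq:var}
(f,|\der|^{-1}f)\le\|f\|_2\,\|\der^{-1}f\|_2\le cN.
\end{equation}
By Eq.~(\ref{eq:chess}), $\phi(f)$ has Gaussian tails with variance $cN$.

Put $\lambda=Kv_*^2/\pi^2>1$ and fix a small $\epsilon>0$ with $(1-\epsilon)(\lambda-\epsilon)>1+\epsilon$. Let $m$ be a large power of two, $D=\lfloor m^{1-\epsilon}\rfloor$, $v\ge v_*$ and $\zeta=\zeta(\ell,v)$. In a block of $2m$ cells consider three events.

(1) Two bad links have centers an even number of cells apart. By the chessboard estimate and subadditivity, this has norm at most $m^2\zeta^2$.

(2) Two cell averages differ by more than $m^{\epsilon/2}$. Telescoping through dyadic intervals writes the difference as $O(\ln m)$ terms covered by Eq.~(\ref{eq:var}). The norm is at most $4m^2\exp(-cm^\epsilon/\ln^2m)$.

(3) There is a kink. By this we mean a bad link such that all cells at distances between $2\ell$ and $D\ell$ from its center lie in the block and have averages $\ge v$ on one side and $\le-v$ on the other.

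To estimate (3), place the link at $t=0$ with the positive side on the right. Let $h_0$ be smooth and odd, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
\begin{equation*}
h(t)=v_*[h_0(t/\ell)-h_0(2t/D\ell)],
\end{equation*}
which vanishes on the bad link. At large $t$ we have $|\der|h_0=2/\pi t+O(t^{-3})$. Hence $|\der|h=f_1+f_2$, where $f_1$ is the cell average of $2v_*/\pi t$ on $2\ell<|t|<D\ell$, and $f_2$ consists of three terms covered by Eq.~(\ref{eq:var}).

Reflect the kink and these functions into all $N$ blocks. Then
\begin{equation*}
\tfrac12\eta(h,|\der|h)\le N(\lambda\ln D+c),
\end{equation*}
while $\eta\phi(f_1)\ge N(2\lambda\ln D-c)$ on the reflected event. The probability that $\eta\phi(f_2)<-N\epsilon\ln D$ is at most $e^{-cN\ln^2D}$. By Eq.~(\ref{eq:chess}), a kink at a given position therefore has norm at most $cD^{\epsilon-\lambda}\zeta+e^{-c'\ln^2D}$.

Suppose none of the three events occurs. There are at most two bad links, and they cut the block into at most three runs of cells. Each run longer than one cell has a definite sign. Two runs of length $\ge D$ and opposite signs would produce a kink. So all but $2D$ cells have averages beyond the level $v$ with one common sign. The remaining cells differ from these by at most $m^{\epsilon/2}$. Thus the block is a good link at scale $m\ell$ and level $v-2m^{-\epsilon/2}$. For large $m$ we conclude that
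\begin{equation*}
\zeta(m\ell,v-2m^{-\epsilon/2})\le m^2\zeta^2+m^{-\epsilon}\zeta+m^{-4}.
\end{equation*}

Iterate with $m_k=2^km_0$ and $\zeta_0=m_0^{-3}$. For large $m_0$ the bound $\zeta_k\le m_k^{-3}$ reproduces itself and the levels stay above $v_*$. Stop when the circle consists of four cells. All four links are then good with probability at least $1/2$, and in that case $|\int\phi|\ge v_*\beta$. By symmetry $\av{e^{h\int\phi}}_\pi\ge e^{|h|v_*\beta}/4$ for every constant $h$. This proves Eq.~(\ref{eq:criterion}).

\emph{Heavy impurity} -- Consider a sequence of parameters with $M/M_*\to\infty$, along which either $z\le\Lambda$ or $z$ and $\Lambda$ are fixed. Rescale time so that $r=1$. Then Eq.~(\ref{eq:sequence}) holds, and we pass to the subsequence found above.

Fix a small $d>0$. Call a unit block \emph{locked} if the averages of $\Phi$ over its two halves are within $3d$ of the same multiple of $2\pi$. A locked block is a good link at level $\pi-3d$. By the Schwarz inequality and Eq.~(\ref{eq:laplace}), the probability of any event obeys $\mathrm{Prob}_\pi\le e^{\pi^2\beta}\,\mathrm{Prob}_0^{1/2}$. We may therefore work at $\theta=0$. We show that, for any $\epsilon>0$ and large $i$, the probability that none of the $N=\beta$ blocks is locked is $O(\epsilon^N)$.

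For a block $B$ and a small $\ell$ define
\begin{multline*}
\mathcal Q_B=c_K\iint_{B^2}\frac{[\Phi_\ell(t)-\Phi_\ell(t')]^2}{(t-t')^2}\\
+\frac{c_K}\ell\sum_{\text{halves}}\Big[\int(\Phi-\Phi_\ell)\Big]^2.
\end{multline*}
Both $|\omega|\rho_\omega^2$ and $(1-\rho_\omega)^2/\ell$ are at most $c\min(|\omega|,1/\ell)$. So for small $c_K$ the sum $\mathcal Q=\sum_B\mathcal Q_B$ obeys $S-\mathcal Q\ge S_\delta$ for all $\delta\le\ell$. Using (A) twice and then Eq.~(\ref{eq:rigid}),
\begin{equation*}
\av{e^{\mathcal Q}}_S=\av{e^{-\mathcal Q}}_{S-\mathcal Q}^{-1}\le\av{e^{-\mathcal Q_B}}_{S_\delta}^{-N}\le p^{-N}.
\end{equation*}
Equation~(\ref{eq:laplace}) also gives $\av{\exp\frac14\sum_B(\int_B\Phi)^2}\le2^{N/2}$. Outside an event of probability $\epsilon^N$, at least half of the blocks therefore satisfy $\mathcal Q_B\le R$ and $|\int_B\Phi|\le R$. Here $R$ depends on $\epsilon$ and $p$, but not on $\ell$.

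Take such a block and a small number $w<d$. At each dyadic level, sum the mean square deviation of $\Phi_\ell$ from its average over all pairs of adjacent dyadic intervals. The total over all levels is at most a constant times the double integral in $\mathcal Q_B$. Hence at one of the first $c_KR/w^2$ levels every such deviation is at most $w^2$. At that level, neighboring interval averages differ by at most $2w$.

If all these averages are within $2d$ of $2\pi\mathbb Z$, they are near the same multiple of $2\pi$. The second term of $\mathcal Q_B$ then shows that the block is locked, provided $\ell$ is small. An unlocked block thus contains a dyadic interval $J$ with
\begin{equation}
\label{eq:type}
\int_J(\Phi_\ell-a)^2\le3w^2|J|,\qquad\mathrm{dist}(a,2\pi\mathbb Z)\ge d,
\end{equation}
for some bounded $a\in w\mathbb Z$. The number $\mathcal N$ of possible types $(J,a)$ is independent of $\ell$.

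If no block is locked, one type occurs in at least $N/2\mathcal N$ blocks. Apply Eq.~(\ref{eq:pin}), with $K'=K$, to the union of these intervals. Its hypothesis holds for large $i$. We choose $w$, depending only on $K$ and $d$, so that $3w^2K/\kappa$ is much smaller than $c_K(1-\cos d)$. Chebyshev's inequality and Eq.~(\ref{eq:type}) then bound the probability by $e^{-C N/\ell}$, with $C>0$ independent of $\ell$. There are at most $\mathcal N2^N$ choices of type and blocks, so the total is below $\epsilon^N$ for small $\ell$.

The criterion (\ref{eq:criterion}) now gives $u\ge\pi-4d$ for large $i$. Every sequence of the stated kind thus has a subsequence along which $u\to\pi$. This proves that $\Mc$ is finite, that $A_K<\infty$, and that $M\mathcal V\to\pi n$.

\emph{Weakly interacting liquid} -- It remains to show that $a_K$ and $A_K$ can be taken to tend to one. Fix a small $\epsilon>0$, then a large $R$, and let $K\to\infty$. All errors are uniform in $z\le\Lambda$. For any fixed $r/E_*$ we have $\tilde z=E_*[1+o(1)]$.

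First take $r=(1+\epsilon)E_*$, and consider the model with $r'=Rr$ in an arbitrary time-dependent field. Here $x=O(1/R)$ by Eq.~(\ref{eq:radius}). The covariance of $\Phi$ is pointwise nonnegative by the FKG inequality \cite{FKG}, so its operator norm is at most its largest row integral. Differentiating the expansion twice, and using $G\ge0$ and $\int G=1/r'$, bounds this by
\begin{equation*}
\frac1{r'}+\frac1{r'^2}\sum_kkF_k(0)\le\frac1{r'}+\frac{\tilde z}{r'^2(1-x)^2}\equiv\chi.
\end{equation*}
For large $R$ and $K$ we have $\tilde z\le r(1-x)^2$, and so $(r'-r)\chi<1$.

Lowering $r'$ to $r$ amounts to averaging over a Gaussian white-noise field of variance $r'-r$, as in Ref.~\cite{BB}. The effective action of this field has Hessian at least $(r'-r)^{-1}-\chi>0$. The Brascamp-Lieb inequality \cite{BL} then bounds the covariance at $r$ by $\chi/[1-(r'-r)\chi]$. The curvature of $E$ is bounded, and there is no cusp.

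Now take $r=(1-\epsilon)E_*$. Jensen's inequality with a shifted Gaussian gives
\begin{equation*}
E|_{\theta=\pi}\le\min_y\big[ry^2/2+\tilde z\cos y\big]\le(1-c_\epsilon)E_*,
\end{equation*}
with $c_\epsilon>0$. By (A), $E|_{\theta=0}$ only decreases when $r$ is raised to $RE_*$. There, by Eqs.~(\ref{eq:flow}) and (\ref{eq:tree}), all terms with $k\ge2$, neutral ones included, contribute at most $cz^2\int\sigma W^2ds/s^2\le cE_*/R$. Hence $E|_{\theta=0}\ge-E_*[1+O(1/R)+o(1)]$.

Apply Eqs.~(\ref{eq:mayer}) and (\ref{eq:W}) to the whole circle, with $K'=K$, $a=\pi$ and $\ell=K/RE_*$, without lowering $z$. Now $\kappa$ is a numerical constant, $x=O(1/R)$ and $\tilde z=E_*[1+o(1)]$. Together with the two energy bounds, this gives
\begin{equation*}
\big\langle e^{-\frac\mu2\int\phi_\ell^2}\big\rangle_\pi\le\frac{Z_\pi[\mathcal F_\pi]}{Z_0[\mathcal F_0]}\,\frac{Z_0}{Z_\pi}\le e^{-\beta E_*c_\epsilon/2}.
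\end{equation*}

Tile the circle with $N=\beta/2\ell$ links, with cell averages $\bar\phi_1$ and $\bar\phi_2$. Let $\mathcal Q$ be the sum over links of $(\bar\phi_1-\bar\phi_2)^2+\ell^{-1}\int(\phi_\ell-\bar\phi_1)^2$. Relative to $|\der|$ it has norm $O(1)$ and trace $O(N)$, so Eq.~(\ref{eq:chess}) gives $\av{e^{c'K\mathcal Q}}\le e^{cN}$. If all links are bad at level $v$, then $\int\phi_\ell^2\le c\ell(Nv^2+\mathcal Q)$. Treating $\mathcal Q>Nv^2$ and $\mathcal Q\le Nv^2$ separately, we find
\begin{equation*}
\zeta(\ell,v)\le e^{c-c'Kv^2}+e^{-K(c_\epsilon/R-cv^2)}.
\end{equation*}
For a small fixed $v$ this vanishes as $K\to\infty$. Criterion (\ref{eq:criterion}), with $v_*=v/2$ and $\zeta_0$ evaluated at a fixed Luttinger parameter above $4\pi^2/v^2$, yields a cusp. Thus $(1+\epsilon)^{-1}\le\Mc/M_*\le(1-\epsilon)^{-1}$ for large $K$, which completes the proof of Eq.~(\ref{eq:main}).

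\end{document}
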